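# A short elementary proof of the Ma–Wu minimax theorem for unitarily invariant norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Wu determined the minimax rate for estimating a matrix with few nonzero rows and columns in Gaussian noise, under every unitarily invariant norm. We give a short, self-contained proof. Its main tools are the singular value decomposition and the inequalities of Jensen and Cauchy–Schwarz. It uses no packing construction, information inequality, concentration theorem or quoted random matrix estimate. The proof also shows that one estimator is rate-optimal for all unitarily invariant norms at once, which answers a question of Ma and Wu.

## 1. The theorem

Fix integers $1\le k\le p$ and $1\le s\le m$. Let $\mathcal F$ be the set of real $p\times m$ matrices with at most $k$ nonzero rows and at most $s$ nonzero columns. We observe
$$Y=M+Z,\qquad M\in\mathcal F,$$
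where $Z$ is *standard Gaussian*, meaning that its entries are independent $N(0,1)$ variables. Other noise levels follow by scaling.

A norm $\|\cdot\|$ on $\mathbb R^{p\times m}$ is *unitarily invariant* if $\|UAV\|=\|A\|$ for all orthogonal $U,V$. Smaller matrices are regarded as $p\times m$ matrices by padding with zeros. Put
$$r=\min(k,s),\qquad n=k+s,\qquad \Delta=k\log\frac{ep}{k}+s\log\frac{em}{s},$$
$$a=\|I_r\|,\qquad L=\max\{\|A\|:A\in\mathcal F,\ \|A\|_{\rm F}=1\},\qquad \Psi=a^2n+L^2\Delta .$$

**Theorem.**

**(i)** For every unitarily invariant norm and every estimator $\widetilde M$,
$$\sup_{M\in\mathcal F}\mathbb E\|\widetilde M-M\|^2\ge \Psi/1200 .$$

**(ii)** There is an estimator $\widehat M$, depending only on $Y$, $k$ and $s$, such that for every unitarily invariant norm,
$$\sup_{M\in\mathcal F}\mathbb E\|\widehat M-M\|^2\le 13000\,\Psi .$$

Thus the minimax risk is of order $\Psi$, with absolute constants, for all $k,s,p,m$ and all unitarily invariant norms. This is the main theorem of Ma and Wu [1, Theorem 1, restated as Theorem 4]. The case $p=k$, $m=s$ is their Theorem 3. We have not optimized the constants.

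### Previous work

The only complete proof I know is the original one [1]. It has three parts.

1. The lower bound $a^2n$ uses Fano's inequality, a volume bound for packing numbers, Urysohn's inequality, duality of symmetric gauge functions and Gordon's inequality.
2. The lower bound $L^2\Delta$ rests on a dispersion lemma [1, Lemma 4]. This produces a matrix whose norm stays large when *any* small fraction of its rows is deleted. It is proved by a random construction, the Davidson–Szarek singular value bounds and a union bound. It is then combined with a Gilbert–Varshamov packing, a separate argument for $k<50$, and Fano's inequality.
3. The upper bound uses a support selector defined by a family of norm-dependent thresholds, and is proved by Gaussian concentration.

There is a classical shortcut for the first part. By Anderson's lemma [2], the minimax risk with known support is $\mathbb E\|G\|^2$ for a standard Gaussian $k\times s$ matrix $G$ (see [3, Chapter 28]), and it remains to estimate this expectation. The shortcut does not affect the other two parts. Later papers [4, 5] treat related sparse low-rank models under Schatten norms.

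### What is new

The main simplification is in the second part. We bound the probability of misplacing each row separately, and then move the expectation *inside the norm*. Only the average pattern of errors matters, so no matrix has to withstand all row deletions. This removes the dispersion lemma, the packing and Fano's inequality together.

The first part reduces to exchanging signal and noise, followed by the identity $\mathbb E\,G^{\mathsf T}G=kI_s$. Anderson's lemma is not needed.

The third part uses a minimum-distance estimator with no thresholds. One Gaussian moment bound, proved below in a few lines, serves both the first and third parts.

Statement (ii) is also stronger than the upper bound in [1], where the estimator depends on the norm. Ma and Wu obtain simultaneous optimality for the Schatten $q$-norms with $1\le q\le2$, and leave open the range $2\le q\le\infty$ [1, Example 1; see also Section 6]. Statement (ii) settles this for all unitarily invariant norms. Like theirs, our estimator uses exhaustive search.

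Several ingredients are familiar. Coordinatewise testing is the idea of Assouad's lemma [6], and priors with one spike per group are standard in sparse estimation [7]. Equalizing rows by plane rotations is a classical Schur–Horn argument; compare [8]. Minimum-distance estimation goes back to Wolfowitz [9]. Lemma 1 replaces the usual net argument by averaging over a shrunken copy of a convex set, a device also used in [10]. We prove every form of these ideas that we need.

## 2. Preliminaries

We use two standard facts about unitarily invariant norms. First,
$$\|BA\|\le\|B\|_{\rm op}\|A\|\qquad\text{for }B\in\mathbb R^{p\times p}.\tag{1}$$
Indeed, the cube $[-1,1]^p$ is the convex hull of the sign vectors. So, by the singular value decomposition (SVD), any $B$ with $\|B\|_{\rm op}\le1$ is a convex combination of orthogonal matrices.

Second,
$$\|A\|\le L\|A\|_{\rm F}\quad\text{and}\quad\|A\|\le a\|A\|_{\rm op}\qquad\text{if }\operatorname{rank}A\le r.\tag{2}$$
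By the SVD we may assume that $A$ is supported on the first $r$ diagonal entries. Then $A\in\mathcal F$, which gives the first bound. Also $A=BI_r$ with $\|B\|_{\rm op}=\|A\|_{\rm op}$, so (1) gives the second. The second bound implies $L\le a$.

For an integer $j\ge1$ and a matrix $A$ with $v$ columns, define
$$|A|_j=\max\{\|AV\|_{\rm F}:V\in\mathbb R^{v\times j},\ \|V\|_{\rm op}\le1\}.$$
This is a norm, known as the Ky Fan $(2,j)$-norm. It is unchanged by inserting zero rows or columns, and $|A|_1=\|A\|_{\rm op}$. Write $\sigma_1\ge\sigma_2\ge\cdots$ for the singular values of $A$, continued by zeros. Taking the leading right singular vectors as the columns of $V$, with zero columns added if $j>v$, gives
$$\sigma_1^2+\dots+\sigma_j^2\le|A|_j^2.\tag{3}$$

**Lemma 1.** If $G$ is a standard Gaussian $u\times v$ matrix with $u\le k$ and $v\le s$, then
$$\mathbb E\exp(|G|_j^2/16)\le4^{jn}.$$

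*Proof.* Let $K$ be the operator-norm unit ball of $\mathbb R^{v\times j}$, and let $V$ be uniform on $K$ and independent of $G$.

Fix $G$, and choose $V_0\in K$ with $\|GV_0\|_{\rm F}=|G|_j$. The set $\frac34V_0+\frac14K$ lies in $K$ and has probability $4^{-vj}$. On this set, $\|GV\|_{\rm F}\ge(\frac34-\frac14)|G|_j$. Hence
$$\exp(|G|_j^2/16)\le4^{vj}\,\mathbb E_V\exp(\|GV\|_{\rm F}^2/4).$$

For fixed $V$, the matrix $GV$ is a centered Gaussian vector in $\mathbb R^{uj}$ with covariance at most the identity. Since $\mathbb Ee^{g^2/4}=\sqrt2$ for $g\sim N(0,1)$, we get $\mathbb E_G\exp(\|GV\|_{\rm F}^2/4)\le2^{uj/2}$. By Fubini's theorem, the expectation in the lemma is at most $4^{vj}2^{uj/2}\le4^{jn}$. ∎

With $j=1$, Jensen's inequality gives
$$\mathbb E\|G\|_{\rm op}^2\le16n\log4\le23n.\tag{4}$$

## 3. The lower bound

Fix an estimator $\widetilde M$ and let $R=\sup_{M\in\mathcal F}\mathbb E\|\widetilde M-M\|^2$. The risk is then also at most $R$ when $M\in\mathcal F$ is random and independent of $Z$. Transposing the problem exchanges $(k,p)$ with $(s,m)$ and preserves $a$, $L$ and $R$.

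### 3.1. Unknown entries

We show that
$$a^2n\le184R.\tag{5}$$
For this step we may assume $k\ge s$, by transposition.

Let $M=G$ be a standard Gaussian $k\times s$ matrix in the top left corner, and let $G'$ be the same corner of $Z$. Exchanging $G$ and $G'$ changes neither $Y$ nor the joint law of signal and noise. So $\widetilde M-G$ and $\widetilde M-G'$ have the same law. Since $G-G'$ has the law of $\sqrt2\,G$,
$$2\,\mathbb E\|G\|^2=\mathbb E\|G-G'\|^2\le2\,\mathbb E\|\widetilde M-G\|^2+2\,\mathbb E\|\widetilde M-G'\|^2\le4R.$$

Now $\mathbb E\,G^{\mathsf T}G=kI_s$ and $s=r$. Jensen's inequality, (1), Cauchy–Schwarz and (4) give
$$ka=\|\mathbb E\,G^{\mathsf T}G\|\le\mathbb E\big[\|G\|_{\rm op}\|G\|\big]\le\sqrt{23n\cdot2R}.$$
As $k\ge n/2$, this proves (5).

### 3.2. Unknown positions

**Lemma 2.** There is a nonzero $k\times s$ matrix $W$ with $\|W\|=L\|W\|_{\rm F}$ whose rows $w_1,\dots,w_k$ all have the same Euclidean length.

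*Proof.* The set of $k\times s$ matrices with $\|W\|_{\rm F}=1$ and $\|W\|=L$ is compact. It is nonempty because permuting rows and columns preserves both norms. Choose a member that minimizes $\sum_i\|w_i\|_2^4$.

Suppose two rows $w,w'$ have different lengths. Replace them by
$$w\cos\theta+w'\sin\theta\qquad\text{and}\qquad-w\sin\theta+w'\cos\theta.$$
This rotation preserves $\|W\|$ and the sum of the two squared lengths. At $\theta=\pi/2$ the lengths are exchanged, so at some intermediate $\theta$ they are equal. There the sum of fourth powers is strictly smaller, a contradiction. ∎

Let $q=\lfloor p/k\rfloor$. We show that
$$L^2k\log q\le324R.\tag{6}$$
This is trivial for $q=1$, so let $q\ge2$. Scale $W$ so that
$$\|w_i\|_2^2=\tfrac12\log q\quad\text{for all }i,\qquad\text{and hence}\qquad\|W\|^2=\tfrac12L^2k\log q.$$

Divide the first $kq$ row positions into $k$ groups of size $q$. For $x\in\{1,\dots,q\}^k$, let $M_x\in\mathcal F$ have $w_i$ in position $x_i$ of group $i$ for each $i$, and zeros elsewhere. Take $M=M_X$ with $X$ uniform. Let $\widehat X$ minimize $\|\widetilde M-M_x\|$ over $x$, with ties broken in a fixed order. By the triangle inequality,
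$$\|M_X-M_{\widehat X}\|\le2\|\widetilde M-M_X\|.\tag{7}$$

*Each row is misplaced with probability at least $c=1-2^{-1/4}$.* Fix $i$ and condition on all $X_l$ with $l\ne i$. Let $P_t$ be the law of $Y$ when $X_i=t$, and let $P_0$ be its law when $w_i$ is omitted from the signal. Then
$$\frac{dP_t}{dP_0}=\exp\big(\langle w_i,y\rangle-\tfrac12\|w_i\|_2^2\big),$$
where $y$ is the row of $Y$ in position $t$ of group $i$. Under $P_0$ this ratio has second moment $\exp(\|w_i\|_2^2)=q^{1/2}$. Applying Cauchy–Schwarz twice,
$$\frac1q\sum_{t=1}^qP_t(\widehat X_i=t)\le\frac{q^{1/4}}q\sum_{t=1}^qP_0(\widehat X_i=t)^{1/2}\le q^{-1/4}.$$
Averaging over the other coordinates gives $\mathbb P(\widehat X_i\ne X_i)\ge1-q^{-1/4}\ge c$.

*Averaging inside the norm.* Let $D$ be the random $k\times k$ diagonal matrix with $D_{ii}=\mathbf 1\{\widehat X_i\ne X_i\}$. From $M_X-M_{\widehat X}$, select the row in position $X_i$ of each group $i$. The resulting matrix is exactly $DW$. By (1), selecting rows does not increase the norm. So (7) and Jensen's inequality give
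$$2\sqrt R\ \ge\ \mathbb E\|M_X-M_{\widehat X}\|\ \ge\ \mathbb E\|DW\|\ \ge\ \|(\mathbb ED)W\|\ \ge\ c\|W\|.$$
The last step is (1) with $B=(\mathbb ED)^{-1}$, whose operator norm is at most $1/c$. Therefore
$$L^2k\log q=2\|W\|^2\le8R/c^2.$$
Since $c>0.159$, this proves (6).

### 3.3. Proof of (i)

We have $p/k<2q$, so $\log(ep/k)\le2+\log q$. Adding (6) to its transposed version and using $L\le a$, we obtain
$$L^2\Delta\le2a^2n+648R.$$
By (5), $\Psi\le3a^2n+648R\le1200R$. ∎

## 4. The upper bound

A *block* is the Cartesian product of a set of at most $k$ row indices and a set of at most $s$ column indices. The empty set is allowed, so the intersection of two blocks is a block. There are at most $e^\Delta$ blocks, because
$$\sum_{i=0}^k\binom pi\le\Big(\frac pk\Big)^k\Big(1+\frac kp\Big)^p\le\Big(\frac{ep}k\Big)^k,$$
and likewise for columns. Write $A_S$ for the matrix that agrees with $A$ on $S$ and is zero elsewhere.

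Set $j=\lceil\Delta/n\rceil$. Since $\Delta\ge n$, we have $\Delta\le jn\le2\Delta$. Define the norm
$$N(A)=\max_{S\text{ a block}}|A_S|_j .$$
The estimator keeps the block whose removal leaves the smallest residual:
$$\widehat M=Y_{\widehat S},\qquad\widehat S\in\operatorname*{arg\,min}_{S\text{ a block}}N(Y-Y_S).$$
Ties are broken in a fixed order. This definition does not involve $\|\cdot\|$.

**The error in the norm $N$.** Let $S$ be a block containing the support of $M$. Then $Y-Y_S=Z-Z_S$. Also $N(Z_S)\le N(Z)$, because blocks are closed under intersection. The error $H=\widehat M-M$ therefore satisfies
$$N(H)\le N(Y-\widehat M)+N(Z)\le N(Z-Z_S)+N(Z)\le3N(Z).\tag{8}$$
By Jensen's inequality and Lemma 1,
$$\mathbb EN(Z)^2\le16\log\sum_{T\text{ a block}}\mathbb E\exp(|Z_T|_j^2/16)\le16(\Delta+jn\log4)\le39jn.\tag{9}$$

**Passing to any unitarily invariant norm.** For $A\in\mathcal F$, write $A=A'+A''$, where $A'$ consists of the $j$ leading terms of the SVD (all terms, if there are fewer than $j$). Both parts have rank at most $r$. By (3), $\|A'\|_{\rm F}\le|A|_j$ and $\|A''\|_{\rm op}\le|A|_j/\sqrt j$. So (2) gives
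$$\|A\|\le\big(L+a/\sqrt j\big)\,|A|_j\qquad\text{for }A\in\mathcal F.\tag{10}$$

The error is supported on $S\cup\widehat S$, so $H=H_S+H_{\widehat S}-H_{S\cap\widehat S}$. Apply (10) to each of the three terms, and then use (8):
$$\|H\|\le3\big(L+a/\sqrt j\big)N(H)\le9\big(L+a/\sqrt j\big)N(Z).$$
Finally, by (9) and $jn\le2\Delta$,
$$\mathbb E\|\widehat M-M\|^2\le162\Big(L^2+\frac{a^2}j\Big)\cdot39jn\le6318\,(2L^2\Delta+a^2n)\le13000\,\Psi.$$
This proves (ii) and completes the proof of the theorem. ∎

## References

The references are for credit and comparison. The proofs above do not rely on any of them.

1. Z. Ma and Y. Wu, *Volume ratio, sparsity, and minimaxity under unitarily invariant norms*, arXiv:1306.3609 (2013); IEEE Trans. Inform. Theory 61 (2015). Numbering follows the arXiv version.
2. T. W. Anderson, *The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities*, Proc. Amer. Math. Soc. 6 (1955).
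3. Y. Polyanskiy and Y. Wu, *Information Theory: From Coding to Learning*, Cambridge University Press.
4. D. Yang, Z. Ma and A. Buja, *Rate optimal denoising of simultaneously sparse and low rank matrices*, arXiv:1405.0338.
5. Zhuang Ma, Zongming Ma and T. Sun, *Adaptive estimation in two-way sparse reduced-rank regression*, arXiv:1403.1922.
6. P. Assouad, *Deux remarques sur l'estimation*, C. R. Acad. Sci. Paris Sér. I Math. 296 (1983).
7. I. M. Johnstone, *Gaussian Estimation: Sequence and Wavelet Models*, book manuscript, Chapter 8.
8. R. B. Bendel and M. R. Mickey, *Population correlation matrices for sampling experiments*, Comm. Statist. Simulation Comput. 7 (1978).
9. J. Wolfowitz, *The minimum distance method*, Ann. Math. Statist. 28 (1957).
10. A. Blum and A. Kalai, *Universal portfolios with and without transaction costs*, Machine Learning 35 (1999).
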